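\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\wild}{\mathbf{w}}
\newcommand{\free}{\mathbf{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Weak homotopy types of continua]{The weak homotopy types of $m$-dimensional locally $(m-1)$-connected continua}
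\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\geq 2$, we classify up to weak homotopy equivalence the locally $(m-1)$-connected continua of dimension at most $m$ that are not absolute neighborhood retracts. A complete invariant consists of the $(m-1)$-type and the action of the fundamental group on the wild set of the universal cover. In particular, the weak homotopy types of the $(m-1)$-connected examples correspond bijectively to the homeomorphism types of non-empty compacta of dimension at most $m$. For these examples the wild set determines the homotopy type when its dimension is less than $m$. On the other hand, the Menger compactum $\mu^m$ is weakly homotopy equivalent to $\mu^m\vee S^m$ without being homotopy equivalent to it. Thus the analogue of Eda's classification of one-dimensional Peano continua fails in every higher dimension.
\end{abstract}

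\maketitle

\section{Introduction}

In 2010, Eda \cite{Eda} proved that one-dimensional Peano continua with isomorphic fundamental groups are homotopy equivalent. For $m\geq 2$, the natural counterpart of this class of spaces is the class $\mcl_m$ of connected, locally $(m-1)$-connected ($LC^{m-1}$) compact metric spaces of dimension at most $m$. We write $\mcc_m$ for the subclass of $(m-1)$-connected spaces. It contains the Menger compactum $\mu^m$ and the earring space $\bbe_m$, that is, the shrinking wedge of $m$-spheres. Barratt and Milnor \cite{BM} found singular homology of $\bbe_m$ in arbitrarily high degrees, and Eda and Kawamura \cite{EK} computed $\pi_m(\bbe_m)$. Recently, Brazas \cite{BrCech,BrWh} computed the \v{C}ech homotopy groups of $\bbe_m$ and constructed large subgroups of its ordinary homotopy groups.

With a view toward classification, Brazas and Mitra \cite{BrMi} introduced the \textit{wild set} $\wild(X)$. For the spaces considered here, this is the closed set of points every neighborhood of which contains the image of an essential map $S^m\to X$. It is empty exactly when $X$ is an absolute neighborhood retract (ANR). They proved, under shape-theoretic hypotheses, that homotopy equivalent spaces have homeomorphic wild sets. Such results tell spaces apart. In this paper we take up the opposite problem of constructing equivalences, and we obtain a complete classification. Let $\wt X$ denote the universal cover of $X$, and let $P_{m-1}X$ denote the $(m-1)$-st Postnikov section of a CW-approximation of $X$.

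\begin{theorem}\label{thm1}
Let $m\geq 2$ and let $X,Y\in\mcl_m$ have non-empty wild sets. Then $X$ and $Y$ are weakly homotopy equivalent if and only if there exist a based homotopy equivalence $P_{m-1}X\to P_{m-1}Y$ and a homeomorphism $\wild(\wt X)\to\wild(\wt Y)$ that is equivariant with respect to the induced isomorphism $\pi_1(X)\to\pi_1(Y)$.
\end{theorem}

Here, two spaces are \textit{weakly homotopy equivalent} if some CW-complex admits weak homotopy equivalences to both. When $m=2$, the Postnikov section carries only the fundamental group. Hence a wild, locally simply connected, two-dimensional Peano continuum $X$ is classified by the action of $\pi_1(X)$ on $\wild(\wt X)$. In the $(m-1)$-connected case, only the wild set remains.

\begin{theorem}\label{thm2}
For $m\geq 2$, the assignment $X\mapsto\wild(X)$ induces a bijection from the weak homotopy types of the spaces in $\mcc_m$ that are not ANRs to the homeomorphism types of non-empty compact metric spaces of dimension at most $m$.
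\end{theorem}

Our third theorem concerns the passage from weak homotopy types to homotopy types.

\begin{theorem}\label{thm3}
Let $m\geq 2$. If $X,Y\in\mcc_m$ have homeomorphic non-empty wild sets of dimension less than $m$, then $X$ and $Y$ are homotopy equivalent. The bound is sharp: $\mu^m$ and $\mu^m\vee S^m$ are weakly homotopy equivalent but not homotopy equivalent.
\end{theorem}

For instance, up to homotopy $\bbe_m$ is the only space in $\mcc_m$ with exactly one wild point. The second statement of Theorem \ref{thm3} shows that Eda's theorem fails in $\mcc_m$ for every $m\geq 2$, even if the fundamental group is replaced by the entire weak homotopy type. Brazas and Mitra \cite[Section 1]{BrMi2} ask whether weakly homotopy equivalent finite-dimensional Peano continua must be homotopy equivalent. With the definition above, the answer is negative. Our examples do not address the version of the question in which a weak homotopy equivalence $X\to Y$ is given \cite[Problem 1.1]{BrMi}.

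The main work is the ``if'' direction of Theorem \ref{thm1}. Section \ref{secdec} supplies the facts about homotopy groups that we need. Its infinite subdivision argument follows the spirit of \cite{BrSeq,EK}. In Section \ref{seccontrol}, we use a theorem of Quinn \cite{Quinn} to find a basis of $\pi_m$ that consists of small spheres placed along the wild set in a prescribed way. In Section \ref{secbuild}, we match the bases of two spaces and build a common CW-approximation. Section \ref{secwild} contains the ``only if'' direction and the proofs of the other two theorems. There we separate wild points by infinite sums of Whitehead products, an idea suggested in \cite[Section 4]{BrMi}.

\section{Preliminaries}\label{secprelim}

Throughout, $m\geq2$ is fixed and a \textit{compactum} is a non-empty compact metric space. Open and closed balls are written $B(x,\epsilon)$ and $\ov B(x,\epsilon)$. A family of sets is \textit{null} if, for each $\epsilon>0$, only finitely many of them have diameter greater than $\epsilon$. A family of maps is null if their images are. We omit basepoints in simply connected spaces, and all spheres in a wedge of spheres have dimension at least $2$. We refer to \cite{Wh} for classical homotopy theory.

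We write $H_*$ for singular homology and $h$ for the Hurewicz homomorphism. Cohomology $H^*$ and compactly supported cohomology $H^*_c$ are \v{C}ech. In a locally compact metric space of dimension at most $m$, restriction to a closed set is onto in $H^m_c$, and $H^m_c(\bigcup_i O_i)$ is generated by the images of the groups $H^m_c(O_i)$ for any open sets $O_i$. Steenrod homology $\ov H_*$ of compact pairs fits into natural exact sequences
\[0\to\Ext(H^{q+1},\bbz)\to\ov H_q\to\Hom(H^q,\bbz)\to0.\]
The group $\ov H_q(D,D_0)$ depends only on $D\setminus D_0$, and it is computed by infinite simplicial chains when $D\setminus D_0$ is the complement of a subcomplex in a locally finite complex \cite{Massey}.

\subsection{Small subsets}

We use the Kuratowski--Dugundji theorem \cite[Chapter V]{Hu} without further mention: a map from a closed subset of a metric space $D$ with $\dim D\leq m$ to an $LC^{m-1}$ metric space extends over a neighborhood, and it extends over $D$ if the target is also $(m-1)$-connected. Moreover, an $LC^m$ metric space of dimension at most $m$ is an ANR.

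Let $Q\subseteq I^N$ be a compactum with $\dim Q\leq m<N$. We define boxes $B_t$, indexed by finite binary words, starting with $B_\emptyset=I^N$. If $B_t\cap Q=\emptyset$, we call $t$ \textit{terminal} and stop. Otherwise, $B_{t0}$ and $B_{t1}$ are the first two thirds and the last two thirds of $B_t$ along a longest side. The boxes form a null family that is locally finite in $I^N\setminus Q$. Choose a triangulation $L$ of $I^N\setminus Q$, with a null family of simplices, in which each $B_t\setminus Q$ is a subcomplex. Put
\[Z=Z(Q)=Q\cup|L^{(m)}|\qquad\text{and}\qquad Z_t=Z\cap B_t.\]
If $t$ is terminal, then $Z_t$ is homotopy equivalent to a finite wedge of $m$-spheres.

\begin{lemma}\label{boxlemma}
The spaces $Z_t$ and $Z_{t0}\cap Z_{t1}$ belong to $\mcc_m$, and $\wild(Z)=Q$.
\end{lemma}

\begin{proof}
Each of these spaces has the form $Z\cap B$ for a box $B$. It is compact, and it has dimension at most $m$ by the sum theorem. Extend a map $S^q\to Z\cap B$, $q<m$, conically to a disk in $B$. Then push the disk off the open simplices of $L$ of dimension greater than $m$, in decreasing order of dimension. Each point stays in its carrier, so the result is continuous, and it is small if the sphere was close to a point of $Q$. Away from $Q$ the space is a polyhedron. This proves the first claim and the inclusion $\wild(Z)\subseteq Q$. The boundaries of the $(m+1)$-simplices of $L$ are retracts of $Z$ and accumulate at every point of $Q$, so equality holds.
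\end{proof}

\begin{lemma}\label{locallemma}
Let $X\in\mcc_m$ and $\epsilon>0$. There is $\delta>0$ such that for each $x\in X$ there are a space $Z_x\in\mcc_m$ and maps $a:X\to Z_x$ and $b:Z_x\to B(x,\epsilon)$ for which $b\circ a$ is the identity on $\ov B(x,\delta)$.
\end{lemma}

\begin{proof}
Let $r:Z(X)\to X$ be a retraction. Choose $j$ so that $r(Z_t)$ has diameter less than $\epsilon$ for all words $t$ of length $j$. Since the boxes overlap, every sufficiently small subset of $X$ lies in one of these $Z_t$. Let $a$ be the restriction of a retraction $Z\to Z_t$ and let $b=r|_{Z_t}$.
\end{proof}

In particular, maps into $B(x,\delta)$ that are homotopic in $X$ are homotopic in $B(x,\epsilon)$. Thus $\wild(X)$ is the set of points at which $X$ is not $LC^m$, and $X\setminus\wild(X)$ is an ANR. We define
\[\Pi_n(x,\epsilon)=\im\big(\pi_n(B(x,\epsilon),x)\to\pi_n(X)\big).\]

\subsection{Test maps and infinite sums}

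A \textit{test map} on $X\in\mcc_m$ is a map $g:X\to S$ to a finite wedge of $m$-spheres. By the Hopf--Whitney theorem, homotopy classes of test maps to a wedge of $r$ spheres correspond to $r$-tuples in $H^m(X)$. Hence finitely many test maps always factor, up to homotopy, through a single one. We say that test maps \textit{detect} a group, such as $\pi_n(X)$, if no non-zero element is killed by all of them.

Suppose $\gamma$ is a loop in $X$ that has constant values $a_i$ on non-overlapping intervals $I_i$, and suppose the sets $A_i\ni a_i$ form a null family. Replacing each $\gamma|_{I_i}$ by a loop in $A_i$ defines a continuous \textit{insertion map}
\[\Xi:\prod_i\Omega(A_i,a_i)\to\Omega X,\]
and hence homomorphisms $\Xi_\#:\prod_i\pi_n(A_i,a_i)\to\pi_n(X)$ for $n\geq2$. If $g$ is a test map, then $\Omega g\circ\Xi$ is uniformly close, and so homotopic, to the map given by a large finite number of the insertions. Therefore
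\begin{equation}\label{sumeq}
g_\#\Xi_\#((\alpha_i)_i)=\sum_i g_\#\alpha_i,
\end{equation}
where the sum on the right is finite.

Given a null sequence of maps $f_i:S^n\to X$, we may take $\gamma$ to be a reparameterized space-filling loop. We denote the resulting class by $\sum_i[f_i]$. By \eqref{sumeq} and Theorem \ref{structure}(1) below, it does not depend on $\gamma$ and is preserved by maps. If $\delta$ is as in Lemma \ref{locallemma} and all $f_i$ lie in $B(x,\delta)$, then $\gamma$ can be taken in $B(x,\epsilon)$, and so $\sum_i[f_i]\in\Pi_n(x,\epsilon)$.

\subsection{Attaching cells}\label{seccells}

Let $e_i:S^{q-1}\to X$ be a null sequence of maps to a compactum $X\subseteq I^N$. We attach a \textit{null sequence of $q$-cells} along them as follows. Map $D^q$ to $I^N\times\bbe_q$ by a conical extension of $e_i$ in the first coordinate and by the collapse onto the $i$-th sphere in the second. Let $X^+$ be the union of these cells with the copy of $X$ over the wedgepoint. A map from a compact polyhedron of dimension less than $q$ to $X^+$ deforms into $X$ by pushing it off the center of every cell. This deformation is small if the map is close to a point of $X$. Hence $(X^+,X)$ is $(q-1)$-connected, and for $j<q$ the space $X^+$ is $LC^j$ if $X$ is.

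If only one cell is attached, then $X$ is a strong deformation retract of a neighborhood in $X^+$. In that case, for every $j$, the space $X^+$ is $LC^j$ at a point of $X$ if and only if $X$ is.

Now let $X\in\mcl_m$. The groups $\pi_1(X)$ and $H_j(X)$, $j<m$, are finitely generated. By successively attaching finitely many cells of dimension at most $m$, we obtain a space $\wh X\in\mcc_m$ in which $X$ is a neighborhood retract. The previous paragraph and Lemma \ref{locallemma} show that $\wild(X)=\wild(\wh X)$ and that $X\setminus\wild(X)$ is an ANR.

\section{Decomposing homotopy classes}\label{secdec}

An element of $\pi_n(X)$ is \textit{decomposable} if it has the form $u_\#\beta$, where $u:V\to X$ is a map from a finite wedge of spheres of dimensions less than $n$ and $\beta\in\pi_n(V)$.

\begin{theorem}\label{structure}
Let $X\in\mcc_m$ and $n\geq m$.
\begin{enumerate}
\item Test maps detect $\pi_n(X)$.
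\item The homomorphism $h:\pi_n(X)\to H_n(X)$ is onto and its kernel consists of decomposable elements.
\item If $n>m$, then each element of $\pi_n(X)$ is a sum $\sum_i u_{i\#}\beta_i$ of decomposable elements in which the maps $u_i:V_i\to X$ form a null family.
\end{enumerate}
\end{theorem}

Part (1) implies that the \v{C}ech homotopy map $\Psi_n$ of \cite{BrCech} is injective. We need two lemmas for the proof.

\begin{lemma}\label{treelemma}
Let $X\in\mcc_m$, let $r:Z=Z(X)\to X$ be a retraction, and let $\alpha\in\pi_k(X)$, $k\geq2$. There are an insertion map $\Xi:\prod_t\Omega Z_t\to\Omega Z$ and classes $\delta_t\in\pi_k(Z_t)$ such that
\begin{enumerate}
\item each $\delta_t$ is an integer combination of images of $\alpha$ under maps $X\to Z_t$,
\item $h(\delta_t)=0$ unless $t$ is terminal,
\item $\alpha=r_\#\Xi_\#((\delta_t)_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $\alpha_t\in\pi_k(Z_t)$ recursively, letting $\alpha_\emptyset$ be the image of $\alpha$. If $t$ is terminal, put $\delta_t=\alpha_t$. Otherwise, choose a retraction $\rho:Z_t\to Z_{t0}\cap Z_{t1}$. Let $\rho_0:Z_t\to Z_{t0}$ be the retraction that agrees with $\rho$ on $Z_{t1}$, and define $\rho_1$ symmetrically. Put
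\[\alpha_{t0}=\rho_{0\#}\alpha_t,\qquad\alpha_{t1}=\rho_{1\#}\alpha_t-\rho_\#\alpha_t,\qquad\delta_t=\alpha_t-\alpha_{t0}-\alpha_{t1}.\]
The interiors of $Z_{t0}$ and $Z_{t1}$ cover $Z_t$, and $Z_{t0}\cap Z_{t1}$ is a retract. By the Mayer--Vietoris sequence, $H_k(Z_t)$ is generated by $H_k(Z_{t0})$ and $H_k(Z_{t1})$. Since $1-\rho_{0*}-\rho_{1*}+\rho_*$ vanishes on both, (1) and (2) hold.

Choose basepoints $z_t\in Z_t$ and paths $p_{ti}$ in $Z_t$ from $z_t$ to $z_{ti}$. For $\omega=(\omega_t)_t$, put $\Xi_t(\omega)=\omega_t$ if $t$ is terminal and otherwise
\[\Xi_t(\omega)=\omega_t\cdot p_{t0}\cdot\Xi_{t0}(\omega)\cdot p_{t0}^{-1}\cdot p_{t1}\cdot\Xi_{t1}(\omega)\cdot p_{t1}^{-1}.\]
This recursion converges uniformly and defines insertion maps to $\Omega Z_t$. Let $\Xi=\Xi_\emptyset$. The classes $\gamma_t=\alpha_t-\Xi_{t\#}((\delta_s)_s)\in\pi_k(Z_t)$ vanish for terminal $t$, and otherwise $\gamma_t=\gamma_{t0}+\gamma_{t1}$.

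Represent $\gamma_t$ by $f_t:S^{k-1}\to\Omega Z_t$, using the constant loop $c$ when $t$ is terminal. For the other $t$, choose a homotopy in $\Omega Z_t$ from $f_t$ to $c\cdot p_{t0}\cdot f_{t0}\cdot p_{t0}^{-1}\cdot p_{t1}\cdot f_{t1}\cdot p_{t1}^{-1}$. Starting with $f_\emptyset$, perform the homotopies for all words of length $j$ during the time interval $[1-2^{-j},1-2^{-j-1}]$. From time $1-2^{-j}$ on, each point is either stationary or confined to a single $Z_t$ with $t$ of length $j$. So the homotopy extends continuously to time $1$, where it is a constant map $S^{k-1}\to\Omega Z$. Hence $\gamma_\emptyset=0$, which proves (3).
\end{proof}

A \textit{$k$-section} of a simply connected space $X$ is a map $\tau:T\to X$ from a simply connected CW-complex with the following properties. It induces isomorphisms on $H_q$ for $q\leq k$, we have $H_q(T)=0$ for $q>k$, and every compact subset of $T$ lies in a finite subcomplex that is homotopy equivalent to a wedge of spheres of dimensions at most $k$. If $T\to X$ is a $(k-1)$-section, then $\pi_k(X,T)\cong H_k(X)$ by the relative Hurewicz theorem. We obtain an exact sequence
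\begin{equation}\label{hureq}
\pi_k(T)\to\pi_k(X)\xrightarrow{\,h\,}H_k(X)\to\pi_{k-1}(T)\to\pi_{k-1}(X).
\end{equation}
In particular, the kernel of $h$ then consists of decomposable elements. We call $H_k(X)$ \textit{spherical} if $h$ is onto.

\begin{lemma}\label{sectionlemma}
If $H_k(X)$ is torsion-free and spherical, then every $(k-1)$-section $T\to X$ extends to a $k$-section.
\end{lemma}

\begin{proof}
Choose a free resolution $0\to R\to F\to H_k(X)\to0$ and a lift $F\to\pi_k(X)$. Wedge onto $T$ one $k$-sphere for each basis element of $F$. By \eqref{hureq}, each basis element $\rho$ of $R$ has the same image in $\pi_k(X)$ as some $\beta_\rho\in\pi_k(T)$. Attach a $(k+1)$-cell along $\rho-\beta_\rho$. The map to $X$ extends, and the homology is as required.

A compact set lies in a subcomplex $T_0$ built from a finite subcomplex $V\subseteq T$ of the stated kind and from the cells belonging to finitely generated summands $F_0\subseteq F$ and $R_0\subseteq R$ with $R_0\subseteq F_0$. The group $F/R_0$ is an extension of $H_k(X)$ by $R/R_0$, so $H_k(T_0)=F_0/R_0$ is free. A basis gives a homology equivalence $V\vee\bigvee S^k\to T_0$.
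\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
For a ring $R$, let $\lambda_R:\pi_k(X)\to H_{k-1}(\Omega X;R)$ be the Hurewicz homomorphism of the loop space. It is natural for arbitrary maps between loop spaces. We prove the following statement by induction on $k$, for all $X\in\mcc_m$ at once.

\begin{quote}
$(\ast_k)$ There is a $k$-section $\tau:T\to X$ such that, for every based map $f:K\to\Omega T$ from a finite connected complex, there are a test map $g:X\to S$ and a map $\sigma:\Omega S\to\Omega T$ with $\sigma\circ\Omega(g\tau)\circ f\simeq f$.
\end{quote}

A point satisfies $(\ast_{m-1})$. Suppose $k\geq m$ and $\tau:T\to X$ satisfies $(\ast_{k-1})$. The first two steps prove the theorem for $n=k$.

\textit{Step 1.} By $(\ast_{k-1})$, the map $\tau$ is injective on all homotopy groups. So \eqref{hureq} gives (2). Moreover, every $\delta\in\ker h$ satisfies $\delta=\sigma_\#g_\#\delta$ for some test map $g:X\to S$ and some map $\sigma:\Omega S\to\Omega X$.

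\textit{Step 2.} Decompose $\alpha\in\pi_k(X)$ as in Lemma \ref{treelemma}. Step 1, applied to the spaces $Z_t$, gives (3). It also gives test maps $g_t:Z_t\to S_t$ and maps $\sigma_t:\Omega S_t\to\Omega Z_t$ with $\delta_t=\sigma_{t\#}g_{t\#}\delta_t$. (For terminal $t$, take $g_t$ to be a homotopy equivalence.) If all test maps kill $\alpha$, then every $\delta_t$ vanishes by Lemma \ref{treelemma}(1), and so $\alpha=0$. This proves (1).

\textit{Step 3. If $\lambda_R(g_\#\alpha)=0$ for all test maps $g$, then $\lambda_R(\alpha)=0$.} We have $\lambda_R(g_{t\#}\delta_t)=0$ for all $t$. By Hilton's theorem \cite{Hilton}, the basic Whitehead products $w:S^{q(w)}\to S_t$ give an equivalence $\prod_w\Omega S^{q(w)}\simeq\Omega S_t$. Projecting to the factors shows that $g_{t\#}\delta_t=\sum_ww\circ\beta_w$ with $\lambda_R(\beta_w)=0$. The kernels of $\lambda_R$ on the groups $\pi_k(S^q)$, $2\leq q\leq k$, are generated by a finite set $\Gamma$, which does not depend on $t$. Hence $\delta_t=\sum_{\gamma\in\Gamma}\theta_{t,\gamma\#}\gamma$, where $\theta_{t,\gamma}:\Omega S^q\to\Omega Z_t$ is a loop product of maps $\sigma_t\circ\Omega w$ and their inverses. It follows that
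\[\alpha=\sum_{\gamma\in\Gamma}\big(\Omega r\circ\Xi\circ(\theta_{t,\gamma})_t\big)_\#\gamma.\]
This sum is finite, and $\lambda_R$ kills each term.

\textit{Step 4. The group $H_k(X)$ is torsion-free.} Suppose $p\,h(\alpha)=0$ with $p>0$. Then $p\alpha=\tau_\#\beta$, and $(\ast_{k-1})$ gives $\beta=\sigma_\#g_\#\tau_\#\beta=p\beta'$ with $\beta'=\sigma_\#g_\#\alpha$. The element $\alpha'=\alpha-\tau_\#\beta'$ has finite order. Since $H_*(\Omega S)$ is torsion-free for every wedge of spheres $S$, Step 3 gives $\lambda_\bbz(\alpha')=0$. Hence $h(\alpha)=h(\alpha')=0$.

\textit{Step 5. For a prime field $\bbf$ and $q\leq k-1$, test maps detect $H_q(\Omega X;\bbf)$.} Suppose they all kill $z$. The pair $(\Omega X,\Omega T)$ is $(k-2)$-connected and $\pi_k(X)\to\pi_k(X,T)$ is onto. So, up to a non-zero scalar, $z=(\Omega\tau)_*y+\lambda_\bbf(\alpha)$, where $\alpha=0$ if $q<k-1$. Applying $(\ast_{k-1})$ to a finite complex that carries $y$, we get $y=-\lambda_\bbf(\sigma_\#g_\#\alpha)$. Thus $z$ lies in the image of $\lambda_\bbf$, and $z=0$ by Step 3.

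\textit{Step 6.} By Lemma \ref{sectionlemma}, $\tau$ extends to a $k$-section $\tau':T'\to X$. \textit{We claim that the maps $\Omega(g\tau')$ detect $H_*(\Omega T';\bbf)$ in all degrees.} An element of the kernel of $\pi_k(T')\to\pi_k(X)$ has trivial Hurewicz image. It therefore comes from $\pi_k(T)$ and is zero. Thus $\Omega\tau'$ induces isomorphisms on homotopy, and hence on homology, in degrees at most $k-1$.

A wedge of spheres representing a basis of $\wt H_*(T';\bbf)$ maps to $T'$ by an $\bbf$-homology equivalence, which remains one after looping. So it is enough to consider a finite subwedge $V$. The tensor algebra $A=H_*(\Omega V;\bbf)$ is generated in degrees at most $k-1$. By Step 5, there is a test map for which $A\to H_*(\Omega S;\bbf)$ is injective in these degrees. The image $A'$ is a Hopf subalgebra, so the tensor algebra $H_*(\Omega S;\bbf)$ is a free $A'$-module \cite[Theorem 4.4]{MM}. Hence $\bbf$ has an $A'$-free resolution of length one. It follows that $A'$ is the free algebra on any minimal set of homogeneous generators. As $A\to A'$ is an isomorphism on indecomposables, it is an isomorphism. This proves the claim.

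\textit{Step 7. The section $\tau'$ satisfies $(\ast_k)$.} Put $Y=\Sigma\Omega T'$. By the James splitting, $\Sigma\Omega V$ is a wedge of spheres whenever $V$ is. Hence $\wt H_*(Y)$ is torsion-free and spherical, and $\Sigma f:\Sigma K\to Y$ factors up to homotopy through a finite wedge of spheres.

Let $M\subseteq H_q(Y)$ be a pure subgroup of finite rank. By Step 6 for the rationals, some test map embeds $M$ in the finitely generated free group $H_q(\Sigma\Omega S)$. So $M$ is finitely generated, and the embedding is injective modulo all but finitely many primes. By Step 6 for those primes, a larger test map is split injective on $M$.

Next, any map from a finite wedge of spheres to $Y$ factors up to homotopy through a map $v:V\to Y$, from a finite wedge of no larger dimension, that is injective on homology with pure image. We see this by induction on the top dimension $q$. Take spheres representing a basis of the smallest pure subgroup of $H_q(Y)$ that contains the classes of the given $q$-spheres. Each given $q$-sphere is a combination of these plus an element of $\ker h$, which is decomposable by Lemma \ref{sectionlemma} and \eqref{hureq}. Now apply the inductive hypothesis to all the lower-dimensional spheres that occur.

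Thus $\Sigma f\simeq v\circ f'$, and for a suitable test map $g$ the composite $j=\Sigma\Omega(g\tau')\circ v:V\to\Sigma\Omega S$ is split injective on homology. Adding spheres to $V$ turns $j$ into a homotopy equivalence, so $j$ has a left homotopy inverse $\rho$. With $\mathrm{ev}:Y\to T'$ the evaluation map, we get
\[\mathrm{ev}\circ v\circ\rho\circ\Sigma\Omega(g\tau')\circ\Sigma f\simeq\mathrm{ev}\circ\Sigma f.\]
The adjoint of $\mathrm{ev}\circ v\circ\rho$ is the required map $\sigma$.
\end{proof}

We record two consequences.

\begin{lemma}\label{framelemma}
Let $X\in\mcc_m$. There are maps $f_j:S^m\to X$, open sets $O_j$, and classes $v_j\in H^m(X)$ coming from $H^m_c(O_j)$, such that the sets $O_j\cup\im(f_j)$ form a null family and
\[u=\sum_j\langle u,f_j\rangle v_j,\qquad\alpha=\sum_j\langle v_j,\alpha\rangle[f_j]\]
for all $u\in H^m(X)$ and $\alpha\in\pi_m(X)$. The reduced cohomology of $X$ is free and concentrated in degree $m$, and $\pi_m(X)=\ov H_m(X)=\Hom(H^m(X),\bbz)$.
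\end{lemma}

\begin{proof}
Take successively finer finite open covers of $X$ with mesh tending to $0$, whose nerves $N_l$ have dimension at most $m$, and where $N_0$ is a point. Let $p_l:X\to N_l$ be canonical maps and $b_l:N_{l+1}\to N_l$ simplicial projections. There are maps $q_l:N_l\to X$ that carry each simplex to within $\epsilon_l$ of the cover elements spanning it, where $\epsilon_l\to0$. Then $q_lp_l\to\mathrm{id}$, so every cohomology class satisfies $u=p_l^*q_l^*u$ for large $l$. Since $q_l$ is null-homotopic on the $(m-1)$-skeleton, reduced cohomology vanishes below degree $m$.

Join $q_lb_l$ to $q_{l+1}$ on the $(m-1)$-skeleton by homotopies whose size tends to $0$. Each $m$-simplex $s$ of $N_{l+1}$ then gives a sphere $f_s:\partial(s\times I)\to X$. For $u\in H^m(X)$, the class $q_{l+1}^*u-b_l^*q_l^*u$ is represented by the cochain $s\mapsto\langle u,f_s\rangle$. Let $v_s$ be the pullback of the cocycle dual to $s$, and let $O_s$ be the intersection of the cover elements spanning $s$. Summing over $l$ gives the first formula. The sum is finite because $u$ vanishes on small sets. Thus $H^m(X)$ embeds in a free group.

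By Theorem \ref{structure}(1), $\pi_m(X)\to\Hom(H^m(X),\bbz)$ is injective. By the first formula, a homomorphism $z$ is the image of $\sum_jz(v_j)[f_j]$. This proves the remaining claims.
\end{proof}

\begin{lemma}\label{openlemma}
Let $X\in\mcl_m$, let $G=\pi_1(X)$, and let $U,U'\subseteq\wt X$ be open.
\begin{enumerate}
\item For $k\geq m$, the homomorphism $H_k(U)\to H_k(\wt X)$ is injective. No non-zero element of $H_m(\wt X)$ is annihilated by $H^m_c(\wt X)$.
\item For $k>m$, the following sequence is exact:
\[0\to H_k(U\cap U')\to H_k(U)\oplus H_k(U')\to H_k(U\cup U')\to0.\]
\item For $k>m$, the $\bbz G$-module $H_k(\wt X)$ has a free resolution of length one.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero element of $H_k(U)$ comes from some $z\in H_k(Q)$ with $Q\subseteq U$ compact. The inclusion $Q\to U$ extends over a neighborhood $Z'$ of $Q$ in $Z=Z(Q)$. We may take $Z'$ to be the union of $Q$ and a subcomplex that omits only finitely many simplices. Then $H_{k+1}(Z,Z')=0$, so $z$ is non-zero in $H_k(Z)$. Since $Q\to Z$ extends over $\wt X$, it is non-zero in $H_k(\wt X)$. If $k=m$, then by Lemma \ref{framelemma} it pairs non-trivially with $H^m(Z)$, hence with $H^m(Q)$, hence with $H^m_c(\wt X)$. This proves (1), and (2) follows from the Mayer--Vietoris sequence.

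For (3), cover $X$ by evenly covered open sets $U_1,\dots,U_r$ and filter $H_k(\wt X)$ by the homology of the preimages of the sets $U_1\cup\dots\cup U_i$. By (2), each successive quotient has the form $\bbz G\otimes A$ for an abelian group $A$. Now apply the horseshoe lemma.
\end{proof}

\section{Applying controlled algebra}\label{seccontrol}

In this section, $X\in\mcc_m$ has non-empty wild set $W$. The following notion is a variant of the geometric modules of controlled topology \cite{Quinn}.

\begin{definition}
A \textit{$W$-group} is a topological group $P$, isomorphic to a closed subgroup of $\bbz^\bbn$, together with closed subgroups $P(x,\epsilon)$ for $x\in W$ and $\epsilon>0$. We require that these increase with $\epsilon$ and that
\begin{enumerate}
\item each neighborhood of $0$ contains $P(x,\delta)$ for some $\delta$ and all $x$,
\item for each $\epsilon$ there is $\delta$ such that $P(x,\delta)\subseteq P(y,\epsilon)$ whenever $d(x,y)<\delta$.
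\end{enumerate}
A \textit{morphism} is a continuous homomorphism $\phi:P\to P'$ such that for each $\epsilon$ there is $\delta$ with $\phi P(x,\delta)\subseteq P'(x,\epsilon)$ for all $x$. It is \textit{strict} if it is onto and for each $\epsilon$ there is $\delta$ with $P'(x,\delta)\subseteq\phi P(x,\epsilon)$ for all $x$.
\end{definition}

Closed subgroups and finite direct sums of $W$-groups are again $W$-groups. Our main example is $P=\pi_m(X)=\Hom(H^m(X),\bbz)$, with the topology of pointwise convergence and the subgroups
\[P(x,\epsilon)=\ov H_m(\ov B(x,\epsilon))=\Hom(H^m(\ov B(x,\epsilon)),\bbz).\]
For $\delta$ as in Lemma \ref{locallemma} and any $x\in X$, Lemma \ref{framelemma} applied to $Z_x$ gives
\begin{equation}\label{sandwich}
P(x,\delta)\subseteq\Pi_m(x,\epsilon)\subseteq P(x,\epsilon).
\end{equation}

Let $(x_i)$ be a finite or infinite sequence in $W$. A sequence $(p_i)$ in a $W$-group is \textit{located along} $(x_i)$ if, for each $\epsilon$, we have $p_i\in P(x_i,\epsilon)$ for all but finitely many $i$. The \textit{free $W$-group} $\free(x_i)$ is the product $\prod_i\bbz\mathbf e_i$, where the subgroup at $(x,\epsilon)$ is the product over those $i>1/\epsilon$ with $d(x,x_i)<\epsilon$. It follows from the definitions that morphisms $\free(x_i)\to P$ correspond to sequences in $P$ located along $(x_i)$. Such sequences lift through strict morphisms. Call a retract of a free $W$-group \textit{projective}. Then a strict morphism $\phi:P\to P'$ onto a projective $W$-group splits, and $P\cong\ker\phi\oplus P'$.

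\begin{remark}\label{matching}
Call $(x_i)$ \textit{full} if every point of $W$ is a cluster point of it. For full sequences $(x_i)$ and $(y_i)$, there is a bijection $\pi$ of the indices with $d(x_i,y_{\pi(i)})\to0$. Indeed, at step $s$ we match the first unused index of one sequence with an unused index of the other at distance less than $1/s$, alternating between the two sequences. (This argument goes back to von Neumann.) Hence all full sequences give isomorphic $W$-groups $\free_W$, and $\free_W\oplus C\cong\free_W$ for every free $C$.
\end{remark}

\begin{theorem}\label{basistheorem}
The $W$-group $P=\pi_m(X)$ is isomorphic to $\free_W$.
\end{theorem}

The proof uses Pe\l czy\'nski's decomposition method, for which we need the next two lemmas.

\begin{lemma}\label{absorblemma}
The $W$-group $P$ is projective and has a direct summand isomorphic to $\free_W$.
\end{lemma}

\begin{proof}
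In Lemma \ref{framelemma}, discard the indices with $[f_j]=0$. The remaining spheres approach $W$, so by \eqref{sandwich} they are located along a sequence $(y_j)$ of nearest points of $W$. Each $v_j$ vanishes on all sufficiently small balls and on all closed balls that miss $O_j$. So $\alpha\mapsto(\langle v_j,\alpha\rangle)_j$ is a morphism $P\to\free(y_j)$. It has the left inverse $\mathbf e_j\mapsto[f_j]$. Hence $P$ is projective.

Let $(x_i)$ be full. We choose inductively $\alpha_i\in P(x_i,2^{-i})$ and $w_i\in H^m_c(B(x_i,2^{-i}))$ such that $\langle w_i,\alpha_i\rangle=1$ and $\langle w_l,\alpha_i\rangle=0$ for $l<i$. Since $x_i$ is wild, there is a non-zero $\alpha_i\in P(x_i,\delta)$ for every $\delta$, and the earlier $w_l$ annihilate it if $\delta$ is small. After dividing $\alpha_i$ by an integer, we have $\langle w,\alpha_i\rangle=1$ for some $w\in H^m(X)$. Let $w_i$ be the sum of those terms of $w=\sum_j\langle w,f_j\rangle v_j$ for which $\langle v_j,\alpha_i\rangle\neq0$. If $\delta$ is small, the corresponding sets $O_j$ lie in $B(x_i,2^{-i})$.

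The $\alpha_i$ and $w_i$ define morphisms $\free(x_i)\to P\to\free(x_i)$. Their composite is $1+\nu$, where $\nu\mathbf e_i$ involves only those $\mathbf e_l$ with $l>i$ and $d(x_l,x_i)\leq2^{1-i}$. The series $\sum_s(-\nu)^s$ converges, and its value on $\mathbf e_i$ involves only those $\mathbf e_l$ with $l\geq i$ and $d(x_l,x_i)\leq2^{2-i}$. It is therefore a morphism, and $1+\nu$ is an automorphism.
\end{proof}

We now use Quinn's theorem \cite[Section 3.1]{Quinn}: a closed, locally $1$-co-connected ANR in a Euclidean space of dimension at least $6$ has a manifold neighborhood that is the mapping cylinder of a proper map from its boundary. Any closed subset of $\bbr^d$ is locally $1$-co-connected in $\bbr^{d+3}$. The interior of the neighborhood is open in Euclidean space, so the neighborhood is triangulable by the product structure theorem \cite[Essay I]{KS}. Consequently, \textit{every finite-dimensional, locally compact, separable ANR is the image of a finite-dimensional locally finite polyhedron under a proper map with contractible fibers.}

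\begin{lemma}\label{stablelemma}
There are free $W$-groups $C'$ and $C''$ with $P\oplus C'\cong C''$.
\end{lemma}

\begin{proof}
Let $\pi:|K|\to X\setminus W$ be a map of the kind just described, where $K$ may be empty. Embed $X$ in $I^N\times\{0\}$ with $N$ large. Subdivide $K$ and place its vertices in general position, so as to embed $|K|$ piecewise linearly in $I^N\times(0,1]$ with $d(y,\pi(y))\to0$ as $y$ leaves every compact subset of $|K|$. Then $X'=W\cup|K|$ is compact, and $\pi$ extends by the identity of $W$ to a map $X'\to X$. By the Vietoris--Begle theorem, $\pi^{-1}(Q)\to Q$ induces isomorphisms on $H^*$, and so on $\ov H_*$, for every closed $Q\subseteq X$.

Triangulate $I^{N+1}\setminus W$ by a null family of simplices so that $|K|$ is a subcomplex. Let $C_*$ be the complex of infinite chains of this pair. Let $C_*(x,\epsilon)$ consist of the chains on simplices that lie in the closed $\epsilon$-ball about $x$ in the cube. Assigning to each simplex a nearest point of $W$ identifies $C_q$ with a free $W$-group, and the boundary maps are morphisms. The group $H_q(C_*)=\ov H_q(I^{N+1},X')$ is the reduced group $\ov H_{q-1}(X)$. So it is $P$ for $q=m+1$ and zero otherwise.

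We claim that the same holds locally. We have $H_q(C_*(x,\epsilon))=\ov H_q(D,D\cap X')$, where $D$ is the union of the simplices and the points of $W$ that lie in the closed $\epsilon$-ball. Say that two systems indexed by $(x,\epsilon)$ are \textit{interleaved} if each maps to the other, compatibly with the inclusions, after a decrease of radius that does not depend on $x$. The sets $D$ are interleaved with the closed balls of the cube. These balls are convex, and their intersections with $X'$ are interleaved with the sets $\pi^{-1}(\ov B(x,\epsilon))$. Hence the groups $H_q(C_*(x,\epsilon))$ are interleaved with the reduced groups $\ov H_{q-1}(\ov B(x,\epsilon))$. For $q=m+1$, the latter are the subgroups $P(x,\epsilon)$ of $P$. For $q\neq m+1$, the inclusion $\ov B(x,\delta)\to\ov B(x,\epsilon)$ induces zero on them, because it factors through $Z_x\in\mcc_m$.

Let $\mathcal Z_q$ and $\mathcal B_q$ denote the cycles and the boundaries. The homomorphism $\mathcal Z_{m+1}\to P$ is continuous, since it is given by evaluating finite cocycles. Thus all $\mathcal Z_q$ and $\mathcal B_q$ are closed. The previous paragraph shows that $C_{q+1}\to\mathcal B_q$ and $\mathcal Z_{m+1}\to P$ are strict morphisms. Since $P$ is projective, induction on $q$ shows that all $\mathcal Z_q$ and $\mathcal B_q$ are projective and that $C_q\cong\mathcal B_q\oplus H_q(C_*)\oplus\mathcal B_{q-1}$. The complex is bounded, so
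\[P\oplus\bigoplus_{q\equiv m\,(2)}C_q\cong P\oplus\bigoplus_q\mathcal B_q\cong\bigoplus_{q\equiv m+1\,(2)}C_q.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{basistheorem}]
Lemma \ref{absorblemma} and Remark \ref{matching} give $P\cong P\oplus\free_W$. Therefore $P\cong P\oplus C'\oplus\free_W\cong C''\oplus\free_W\cong\free_W$.
\end{proof}

Given a full sequence $(x_i)$ and an isomorphism $\free(x_i)\to P$, we use \eqref{sandwich} to represent the images of the $\mathbf e_i$ by a null sequence of maps $e_i:S^m\to X$ based at the points $x_i$. We call $(e_i)$ a \textit{basis} located along $(x_i)$.

\begin{corollary}\label{arcor}
The space $X^+$ obtained from $X$ by attaching a null sequence of $(m+1)$-cells along a basis is an absolute retract.
\end{corollary}

\begin{proof}
The attached cells provide a null sequence of null-homotopies of the maps $c_ie_i$. Inserting these shows that every sum $\sum_ic_i[e_i]$ is null-homotopic in $X^+$, and in a small set if the $e_i$ that occur lie in a small ball. Now take an $m$-sphere of $X^+$ that is close to a point of $X$. It deforms into $X$ by a small homotopy. If the point is not in $W$, the sphere then contracts in a small set. Otherwise, Theorem \ref{basistheorem} and Lemma \ref{locallemma} show that it is homotopic in a small set to a sum of nearby $e_i$. Together with Section \ref{seccells}, this gives $X^+\in\mcc_{m+1}$.

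The coordinates on $P$ are continuous, so they are given by elements of the free group $H^m(X)$. Hence $H^m(X)\to H^{m+1}(X^+,X)=\bigoplus_i\bbz$ is onto and $H^{m+1}(X^+)=0$. By Lemma \ref{framelemma} for $m+1$, we have $\pi_{m+1}(X^+)=0$. So $X^+$ has no wild points, and it is an $(m+1)$-connected ANR of dimension at most $m+1$.
\end{proof}

\section{Constructing weak homotopy equivalences}\label{secbuild}

We first extend an isomorphism of $W$-groups to all homotopy groups. When two spaces have a common wild set $W$, we give them metrics that agree on $W$.

\begin{lemma}\label{transport}
Let $X,Y\in\mcc_m$ have the same non-empty wild set $W$. Every isomorphism of $W$-groups $\phi:\pi_m(X)\to\pi_m(Y)$ extends to isomorphisms $\phi:\pi_n(X)\to\pi_n(Y)$ with the following properties.
\begin{enumerate}
\item If $u:V\to X$ and $u':V\to Y$ are maps from a finite wedge of spheres and $\phi[u|_S]=[u'|_S]$ for each sphere $S$ of $V$, then $\phi\circ u_\#=u'_\#$.
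\item For each $n$ and $\epsilon$ there is $\delta$ such that $\phi\Pi_n(x,\delta)\subseteq\Pi_n(x,\epsilon)$ for all $x\in W$. The same holds for $\phi^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The given isomorphism is dual to an isomorphism $H^m(Y)\to H^m(X)$. This gives a bijection $g\mapsto g^\phi$ from homotopy classes of test maps on $Y$ to those on $X$. Say that $\alpha\in\pi_n(X)$ and $\alpha'\in\pi_n(Y)$ \textit{correspond} if $g^\phi_\#\alpha=g_\#\alpha'$ for all $g$. This relation is additive, and by Theorem \ref{structure}(1) each class corresponds to at most one class. In the situation of (1) we have $g^\phi u\simeq gu'$, so $u_\#\beta$ corresponds to $u'_\#\beta$. By symmetry, it remains to show that each $\alpha$ has a corresponding class and that this class satisfies the estimate in (2).

For $n=m$, this follows from \eqref{sandwich}. Let $n>m$ and assume it in lower degrees. Write $\alpha=\sum_iu_{i\#}\beta_i$ as in Theorem \ref{structure}(3), and discard the null-homotopic $u_i$. Since $X\setminus W$ is locally contractible, the remaining ones approach $W$. Let $x_i\in W$ be nearest to $\im(u_i)$. After adding short paths, $u_i$ is based at $x_i$ and lies in $B(x_i,\eta_i)$, where $\eta_i\to0$. By induction there are maps $u_i':V_i\to B(x_i,\eta_i')\subseteq Y$ whose spheres correspond to those of $u_i$. Here $\eta_i'$ is a function of $\eta_i$ that tends to $0$ with $\eta_i$. By \eqref{sumeq}, the class $\alpha'=\sum_iu'_{i\#}\beta_i$ corresponds to $\alpha$.

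If $\alpha\in\Pi_n(x,\delta)$, we apply Theorem \ref{structure}(3) in $Z_x$ and map the decomposition back to $X$. Then $\sup_id(x_i,x)$ and $\sup_i\eta_i$ tend to $0$ with $\delta$, uniformly in $x$ and $\alpha$. So does $\sup_i\eta_i'$. Hence $\alpha'\in\Pi_n(x,\epsilon)$ for small $\delta$.
\end{proof}

Now let $X\in\mcl_m$ have non-empty wild set $W$ and fundamental group $G$. Lift the metric of $X$ to a locally isometric, $G$-invariant metric on $\wt X$. The set $\wt W=\wild(\wt X)$ is the preimage of $W$, and we write $x$ for the image of a point $\tilde x\in\wt W$. The groups $\Pi_n(x,\epsilon)$ will be taken in $\wh X$. By Lemma \ref{locallemma}, there is $\epsilon_0>0$ such that retracting a sphere into $X$ and lifting it at $\tilde x$ gives well-defined homomorphisms
\[\iota_{\tilde x}:\Pi_n(x,\epsilon_0)\to\pi_n(\wt X).\]
They commute with precomposition and are split by $\wt X\to\wh X$. We have $\iota_{g\tilde x}=g\iota_{\tilde x}$, and $\iota_{\tilde x}=\iota_{\tilde y}$ on the common domain when $d(\tilde x,\tilde y)<\epsilon_0$.

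Let $(e_i)$ be a basis for $\wh X$ located along $(x_i)$. We may assume that $e_i$ lies in $X$ for large $i$. Fix $\eta>0$ so small that any sum of spheres lying in an $\eta$-ball of $X$ can be formed in a set of diameter much less than $\epsilon_0$. Let $J\subseteq\bbn$ be a cofinite set such that $\im(e_i)\subseteq X\cap B(x_i,\eta/2)$ for $i\in J$. Let $X_J$ be the result of attaching a null sequence of cells to $X$ along these $e_i$.

Choose lifts $\tilde e_i$, $i\in J$, within a compact subset of $\wt X$. Divide $J$ into finitely many sets $J_a$ so that the $\tilde e_i$ with $i\in J_a$ lie in a ball $B(\tilde y_a,\eta)$ with $\tilde y_a\in\wt W$. We define a homomorphism of $\bbz G$-modules
\[\kappa:\bbz G\otimes\bbz^J\to\pi_m(\wt X),\qquad\kappa(g\otimes c)=\iota_{g\tilde y_a}\Big(\sum_ic_i[e_i]\Big)\quad\text{for }c\in\bbz^{J_a}.\]
We regard its domain as the group of functions $G\times J\to\bbz$ whose support involves only finitely many elements of $G$. A finite connected complex $K$ satisfies \textit{condition $D_m$} if its cohomology vanishes above degree $m$ for all local coefficients. In that case $H_q(\wt K)=0$ for $q>m$.

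\begin{lemma}\label{finitepart}
If $\min J$ is sufficiently large, then the following hold.
\begin{enumerate}
\item There is a finite complex $K_J$ satisfying $D_m$ and a map $K_J\to X$ whose composite into $X_J$ is a homotopy equivalence. It induces isomorphisms on $\pi_q$ for $q<m$.
\item The induced map $H_m(\wt K_J)\oplus(\bbz G\otimes\bbz^J)\to H_m(\wt X)$ is an isomorphism.
\item For $i\in J$, there is a homotopy equivalence $K_{J\setminus\{i\}}\simeq K_J\vee S^m$ that induces the identity of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The absolute retract $\wh X^+$ of Corollary \ref{arcor} is obtained from $X_J$ by attaching finitely many cells. So $X_J$ is a compact ANR. By West's theorem \cite{West}, it is homotopy equivalent to a finite complex $K_J$.

We construct small classes dual to the $e_i$. Apply Lemma \ref{framelemma} to $\wh X$, and let $c_{ij}$ be the $i$-th coordinate of $[f_j]$. By Theorem \ref{basistheorem}, there is $j_0$ such that $j>j_0$ and $c_{ij}\neq0$ imply $O_j\subseteq B(x_i,\eta)$. The finite sum $u_i=\sum_{j>j_0}c_{ij}v_j$ therefore comes from $H^m_c(B(x_i,\eta))$. Take $\min J$ so large that $\langle v_j,e_l\rangle=0$ for $j\leq j_0$ and $l\in J$. Then, for $i,l\in J$, the number $\langle u_i,e_l\rangle$ is the $i$-th coordinate of $[e_l]$. Restrict $u_i$ to $X$ and lift it to a class $\tilde u_i\in H^m_c(\wt X)$ on the sheet containing $\tilde e_i$. A small sphere meets at most one translate of this sheet, so
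\begin{equation}\label{dualeq}
\langle g\tilde u_i,\kappa(c)\rangle=c(g,i).
\end{equation}
Hence the classes $g\tilde u_i$ map to the standard basis in the exact sequence
\begin{equation}\label{cohseq}
H^m_c(\wt X_J)\to H^m_c(\wt X)\to\bigoplus_{G\times J}\bbz\to H^{m+1}_c(\wt X_J)\to0.
\end{equation}
It follows that $H^{m+1}(K_J;\bbz G)=0$. Since $\dim X_J\leq m+1$, the functor $H^{m+1}(K_J;-)$ is right exact, and it commutes with direct sums. So $K_J$ satisfies $D_m$. The pair $(X_J,X)$ is $m$-connected, so obstruction theory deforms $K_J\to X_J$ into $X$. This proves (1).

For (2), it suffices to show that $h\kappa$ is an isomorphism onto the kernel of $H_m(\wt X)\to H_m(\wt X_J)$. It is injective by \eqref{dualeq}. It maps into the kernel because the small null-homotopies from the proof of Corollary \ref{arcor} lift. Given $z$ in the kernel, put $c(g,i)=\langle g\tilde u_i,z\rangle$. Only finitely many $g$ occur, since $z$ has a compact carrier. By \eqref{dualeq} and \eqref{cohseq}, all of $H^m_c(\wt X)$ annihilates $z-h\kappa(c)$. So $z=h\kappa(c)$ by Lemma \ref{openlemma}(1).

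Finally, $X_J$ is obtained from $X_{J\setminus\{i\}}$ by attaching one cell, and the inclusion has a homotopy section by (1). This section and $e_i$ define a map $K_J\vee S^m\to X_{J\setminus\{i\}}$ that induces isomorphisms on $\pi_1$ and on the homology of universal covers. This proves (3).
\end{proof}

The next lemma is a form of a classical theorem of J.H.C. Whitehead. We include the argument, which uses the methods of \cite{Wall}.

\begin{lemma}\label{wedgelemma}
Let $K$ and $K'$ be finite complexes satisfying $D_m$. For any based equivalence $P_{m-1}K\to P_{m-1}K'$, the complexes become homotopy equivalent after wedging finitely many $m$-spheres onto each, by an equivalence that induces the same isomorphism on $\pi_1$.
\end{lemma}

\begin{proof}
By obstruction theory, the given equivalence is induced by a map $f:K\to K'$. The module $\pi_m(f)$ is a finitely generated quotient of $\pi_m(K')$, so wedging finitely many spheres onto $K$ makes $f$ $m$-connected. The relative chain complex of the universal covers is finite and free. It has no homology below degree $m+1$ and no cohomology above that degree, for any coefficients. Hence its only homology $\pi_{m+1}(f)$ is stably free. We make it free by wedging on more spheres, mapped trivially. By $D_m$, the map $f$ has a homotopy section. Together with a basis of $\pi_{m+1}(f)$, this gives an equivalence $K'\vee\bigvee S^m\to K$.
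\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, sufficiency]
Use the given data to identify the fundamental groups with $G$ and the wild sets of the universal covers with one $G$-space $\wt W$. Choose bases $(e_i)$ for $\wh X$ and $(e_i')$ for $\wh Y$, and choose sets $J$ and $J'$ as in Lemma \ref{finitepart}. By Lemmas \ref{finitepart}(3) and \ref{wedgelemma}, after deleting finitely many indices from $J$ and $J'$ we may use the same complex $K$ for both spaces, with both maps inducing the identity of $G$.

Wedging an $m$-sphere onto $\wh X$ or $\wh Y$ adds one basis element. We may therefore assume that $J$ and $J'$ have complements of equal size. By Remark \ref{matching}, we may then reindex so that $J=J'$ and the classes of both bases are located along one sequence $(x_i)$. Let $\phi:\pi_*(\wh X)\to\pi_*(\wh Y)$ be the extension of $[e_i]\mapsto[e_i']$ given by Lemma \ref{transport}. For $\tilde x\in\wt W$ and a sufficiently small class $\alpha$ at $x$, put
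\[\Delta_{\tilde x}(\alpha)=(\iota_{\tilde x}\alpha,\iota_{\tilde x}\phi\alpha)\in\pi_*(\wt X)\times\pi_*(\wt Y).\]

We construct CW-complexes $T_m\subseteq T_{m+1}\subseteq\cdots$ with fundamental group $G$, and compatible maps $T_k\to X\times Y$, such that:
\begin{enumerate}
\item[(a)] both components induce the identity of $G$ and isomorphisms on $H_q$ of the universal covers for $q\leq k$, and $H_q(\wt T_k)=0$ for $q>k$;
\item[(b)] there is $\delta_k>0$ such that, for all $q\leq k$, $\tilde x\in\wt W$, and $\alpha\in\Pi_q(x,\delta_k)$, the pair $\Delta_{\tilde x}(\alpha)$ is defined and lies in the image of $\pi_q(T_k)$.
\end{enumerate}
By (a), the union of the $T_k$ will map to both $X$ and $Y$ by weak homotopy equivalences.

\textit{The complex $T_m$.} Choose lifts $\tilde x_i$ in a compact subset of $\wt W$. Choose lifts $\tilde e_i$ and $\tilde e_i'$ whose distances from $\tilde x_i$ tend to $0$, and use them to define $\kappa$ and $\kappa'$. Let $T_m$ be the wedge of $K$ with a Moore space $M(\bbz^J,m)$. Map the Moore space to $X\times Y$ so as to induce $c\mapsto(\kappa(1\otimes c),\kappa'(1\otimes c))$ on $\pi_m$. Then (a) holds by Lemma \ref{finitepart}.

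If $\delta_m$ is small, a class $\alpha=\sum_ic_i[e_i]\in\Pi_m(x,\delta_m)$ involves only large indices $i$ with $x_i$ close to $x$. Put $\tilde c(g,i)=c_i$ if $g\tilde x_i$ is close to $\tilde x$, and $\tilde c(g,i)=0$ otherwise. The compatibility of the maps $\iota$ gives $\Delta_{\tilde x}(\alpha)=(\kappa(\tilde c),\kappa'(\tilde c))$. So (b) holds.

\textit{The inductive step.} Let $k>m$, and let $E$ be the cokernel of $\pi_k(T_{k-1})\to\pi_k(\wt X)\times\pi_k(\wt Y)$, with the diagonal action of $G$. By (a), the Hurewicz maps induce homomorphisms from $E$ to $H_k(\wt X)$ and to $H_k(\wt Y)$. We construct an equivariant section $s$ of the first one.

Choose $\epsilon$ so that $\Delta_{\tilde x}$ is defined on $\Pi_k(x,\epsilon)$. By Lemma \ref{locallemma} and Theorem \ref{structure}(2), we may also assume that each $\alpha\in\Pi_k(x,\epsilon)$ with $h(\alpha)=0$ has the form $u_\#\beta$, where $u:V\to B(x,\delta_{k-1})$ is based at $x$ and $\dim V<k$. By (b), the pairs belonging to the spheres of $V$ come from $T_{k-1}$. They define a map $V\to T_{k-1}$, which by Lemma \ref{transport}(1) carries $\beta$ to a preimage of $\Delta_{\tilde x}(\alpha)$. Consequently, for $\alpha\in\Pi_k(x,\epsilon)$, the class of $\Delta_{\tilde x}(\alpha)$ in $E$ depends only on $h\iota_{\tilde x}\alpha$.

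Choose $\epsilon'<\epsilon_0/2$ so that $\Pi_k(y,\epsilon')\subseteq\Pi_k(x,\epsilon)$ whenever $d(x,y)<2\epsilon'$. By Lemma \ref{locallemma} and Theorem \ref{structure}(2) again, there is $\delta<\epsilon'$ such that every element of $H_k(B(\tilde x,\delta))\subseteq H_k(\wt X)$ equals $h\iota_{\tilde x}\alpha$ for some $\alpha\in\Pi_k(x,\epsilon')$. The rule $h\iota_{\tilde x}\alpha\mapsto\Delta_{\tilde x}(\alpha)$ thus defines homomorphisms $H_k(B(\tilde x,\delta))\to E$. By the choice of $\epsilon'$, they agree on the homology of the intersection of any two of these balls. We also have $H_k(\wt X\setminus\wt W)=0$, because $\wt X\setminus\wt W$ is an ANR of dimension at most $m$. By Lemma \ref{openlemma}(2) and induction over finite unions, these homomorphisms combine to an equivariant section $s:H_k(\wt X)\to E$.

The composite $H_k(\wt X)\to E\to H_k(\wt Y)$ sends $h\iota_{\tilde x}\alpha$ to $h\iota_{\tilde x}\phi\alpha$ for all sufficiently small $\alpha$. By Lemma \ref{transport}(2), condition (b) is symmetric in $X$ and $Y$. So the same construction gives a homomorphism in the opposite direction. The two are mutually inverse on arbitrarily small classes, and these classes generate. Hence the composite is an isomorphism.

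By Lemma \ref{openlemma}(3), there is a $\bbz G$-free resolution $0\to R\to F\to H_k(\wt X)\to0$. Lift $F\to H_k(\wt X)\xrightarrow{s}E$ to $\pi_k(\wt X)\times\pi_k(\wt Y)$. Wedge onto $T_{k-1}$ one $k$-sphere for each basis element of $F$, mapped to $X\times Y$ according to this lift. Each basis element $\rho$ of $R$ has the same image as some $\beta_\rho\in\pi_k(T_{k-1})$. Attach a $(k+1)$-cell along $\rho-\beta_\rho$ and extend the map over it. This defines $T_k$.

The homology of the universal cover changes only in degree $k$, where it becomes $F/R$. So the previous paragraph gives (a). The image of $\pi_k(T_k)$ contains the full preimage of $\im(s)$, which gives (b).
\end{proof}

\section{More on wild sets and homotopy types}\label{secwild}

To recover the wild set from the weak homotopy type, we use Hopf invariants. Let $Q$ be a compactum with $\dim Q\leq2m-2$ and let $\gamma\in\pi_{2m-1}(Q)$. The mapping cone of $\gamma$ has the same $H^m$ as $Q$, and its $H^{2m}$ is $\bbz$. So its cup product is a bilinear form $b_\gamma$ on $H^m(Q)$. This form is natural and is additive in $\gamma$. For $\alpha,\beta\in\pi_m(Q)$, we have
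\begin{equation}\label{whform}
b_{[\alpha,\beta]}(u,v)=\pm\big(\langle u,\alpha\rangle\langle v,\beta\rangle+(-1)^m\langle u,\beta\rangle\langle v,\alpha\rangle\big).
\end{equation}

\begin{lemma}\label{ranklemma}
If $\dim Q\leq m$ and $O,O'\subseteq Q$ are open sets with disjoint closures, then $b_\gamma$ has finite rank on $H^m_c(O)\times H^m_c(O')$.
\end{lemma}

\begin{proof}
The sets $O$ and $O'$ are the traces on $Q$ of open subsets of $Z(Q)$ with disjoint closures, and restriction is onto in $H^m_c$. So we may assume that $Q\in\mcc_m$. Write $\gamma=\sum_iu_{i\#}\beta_i$ as in Theorem \ref{structure}(3). Any two cohomology classes come from one test map, so by \eqref{sumeq} the form $b_\gamma$ is the pointwise finite sum of the forms of the terms. Each of these has finite rank. Only finitely many of them are non-zero on $H^m_c(O)\times H^m_c(O')$, since only finitely many $u_i$ meet both sets.
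\end{proof}

For $Y\in\mcl_m$, say that $z\in H_m(\wt Y)$ is \textit{concentrated} on a closed set $A$ if $H^m_c(\wt Y\setminus A)$ annihilates $z$. By Lemma \ref{openlemma}(1), a non-zero class cannot be concentrated on each of two disjoint closed sets.

\begin{lemma}\label{conclemma}
Given $y\in\wt Y$ and $\epsilon>0$, there is $\delta>0$ such that every class concentrated on $\ov B(y,\delta)$ is represented by a sphere in $B(y,\epsilon)$ based at $y$.
\end{lemma}

\begin{proof}
Let $p:\wt Y\to Y$ be the covering map. If $u\in H^m_c(U)$ for an evenly covered open set $U$, and $\tilde u$ is a lift, then $\langle u,p_*z\rangle=\sum_g\langle g\tilde u,z\rangle$. Hence, if $z$ is concentrated on $\ov B(y,\delta)$, then its image in $H_m(\wh Y)=\pi_m(\wh Y)$ lies in $P(p(y),\delta)$. By \eqref{sandwich}, this image is represented by a small sphere. Retract the sphere into $Y$, lift it at $y$, and let $z'$ be the resulting class.

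The class $z-z'$ is concentrated on a closed ball that lies inside one sheet $O$. Since $H_m(Y)\to H_m(\wh Y)$ is injective, $p_*(z-z')=0$. The formula above now shows that $H^m_c(O)$ also annihilates $z-z'$. So $z=z'$ by Lemma \ref{openlemma}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, necessity]
A common CW-approximation gives an equivalence of Postnikov sections. It also gives equivariant isomorphisms $\phi$ from the homotopy and homology groups of $\wt X$ to those of $\wt Y$, which preserve $h$ and Whitehead products.

Fix $x\in\wild(\wt X)$. Let $\Pi(\epsilon)$ be the image of $\pi_m(B(x,\epsilon),x)$ in $\pi_m(\wt X)$, and write $\alpha'=h\phi\alpha$. Any sequence of based $n$-spheres converging to $x$ defines, by infinite sums, a homomorphism $\bbz^\bbn\to\pi_n(\wt X)$. By Specker's theorem \cite{Specker}, every homomorphism $\bbz^\bbn\to\bbz$ is a finite combination of coordinates. Hence:
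\begin{quote}
$(\dagger)$ each $u\in H^m_c(\wt Y)$ annihilates $\Pi(\epsilon)'$ for some $\epsilon$.
\end{quote}

Let $Q$ be $\wt Y$ if this space is compact, and its one-point compactification otherwise. Call an open set $O\subseteq Q$ \textit{active} if $H^m_c(O\cap\wt Y)$ pairs non-trivially with $\Pi(\epsilon)'$ for every $\epsilon$. Small essential spheres at $x$ remain essential in $\wh X$, so they are non-zero in homology. Thus $Q$ is active by Lemma \ref{openlemma}(1). If a finite union is active, then so is one of its members. By compactness, there is a point $\xi(x)\in Q$ all of whose neighborhoods are active.

Let $O$ be active. For every $\epsilon$, the functionals on $H^m_c(O\cap\wt Y)$ given by $\Pi(\epsilon)'$ form a group of infinite rank. Otherwise, finitely many cohomology classes would detect them, contrary to $(\dagger)$. Therefore, given finitely many homology and cohomology classes, we can find an arbitrarily small $\alpha$ and a class $u\in H^m_c(O\cap\wt Y)$ such that $\langle u,\alpha'\rangle\neq0$, while $u$ and $\alpha'$ pair trivially with the given classes.

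Suppose $O$ and $O'$ are active. Choose inductively $\alpha_i,\beta_i\in\Pi(1/i)$, $u_i\in H^m_c(O\cap\wt Y)$, and $v_i\in H^m_c(O'\cap\wt Y)$ so that the non-zero pairings among them are exactly the numbers $\langle u_i,\alpha_i'\rangle$ and $\langle v_i,\beta_i'\rangle$. Let $\gamma\in\pi_{2m-1}(Q)$ be the image of $\phi(\sum_l[\alpha_l,\beta_l])$. Specker's theorem gives
\[b_\gamma(u_i,v_j)=\sum_lb_{[\phi\alpha_l,\phi\beta_l]}(u_i,v_j).\]
By \eqref{whform}, this is an infinite diagonal matrix with non-zero diagonal entries. So the closures of $O$ and $O'$ meet, by Lemma \ref{ranklemma}. It follows that $\xi(x)$ is unique. It also follows that, for each neighborhood $O$ of $\xi(x)$, the classes in $\Pi(\epsilon)'$ are concentrated on $\ov O\cap\wt Y$ when $\epsilon$ is small.

If $\xi(x)$ were the point at infinity, we could choose the $\alpha_i$ and $u_i$ as above with the supports of the $u_i$ leaving every compact set. Then $(\sum_i\alpha_i)'$ would pair non-trivially with every $u_i$, although it has a compact carrier. So $\xi(x)\in\wt Y$. By Lemma \ref{conclemma}, the classes in $\Pi(\epsilon)'$ are represented by spheres that shrink to $\xi(x)$ as $\epsilon\to0$. In particular, $\xi(x)$ is wild.

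If $x_1$ is a wild point close to $x$, then the small spheres at $x_1$ represent elements of $\Pi(\epsilon)$, and so $\xi(x_1)\in\ov O$. Thus $\xi:\wild(\wt X)\to\wild(\wt Y)$ is continuous. It is equivariant by uniqueness. Let $\xi'$ be the map obtained from $\phi^{-1}$. The homology class of a small essential sphere at $x$ is concentrated both near $x$ and near $\xi'\xi(x)$. Hence $\xi'\xi$ is the identity, and by symmetry so is $\xi\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $X\in\mcc_m$, the space $P_{m-1}X$ is contractible and $\wt X=X$. So the assignment is well defined and injective by Theorem \ref{thm1}. It is onto by Lemma \ref{boxlemma}.
\end{proof}

\begin{lemma}\label{inverselemma}
Let $X,Y\in\mcc_m$ have the same non-empty wild set $W$. If $f:X\to Y$ is the identity on $W$ and induces an isomorphism of $W$-groups on $\pi_m$, then $f$ is a homotopy equivalence.
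\end{lemma}

\begin{proof}
It suffices to find a right homotopy inverse $g$ that is the identity on $W$, because $g$ then satisfies the same hypotheses. Let $K$ be the nerve of a fine locally finite cover of the ANR $Y\setminus W$, with $K$ locally finite and $\dim K\leq m$. For a fine enough cover, there are maps $a:Y\setminus W\to|K|$ and $b:|K|\to Y\setminus W$ with the following properties \cite[Chapter IV]{Hu}. The images $b(s)$ of the simplices form a null family that approaches $W$, and $b\circ a\simeq\mathrm{id}$ by a homotopy whose tracks shrink near $W$.

Let $x_s\in W$ be nearest to $b(s)$. Call a map or homotopy on $|K|$ \textit{controlled} if it carries each simplex $s$ into $B(x_s,\epsilon_s)$, where $\epsilon_s\to0$. Local and global $(m-1)$-connectedness give a controlled map $c:|K|\to X$ and a controlled homotopy $f\circ c\simeq b$ on the $(m-1)$-skeleton. The obstructions $o_s\in\pi_m(Y)$ on the $m$-simplices are located along $(x_s)$, and hence so are the classes $f_\#^{-1}(o_s)$. By \eqref{sandwich}, we may alter $c$ inside the $m$-simplices so that it stays controlled and all obstructions vanish. By Lemma \ref{locallemma}, the homotopy now extends to a controlled homotopy on $|K|$. The map $g=c\circ a$ and the homotopies $f\circ c\circ a\simeq b\circ a\simeq\mathrm{id}$ extend continuously by the identity of $W$.
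\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $W$ be a compactum with $\dim W<m$. By Bothe's theorem \cite{Bothe}, $W$ embeds in a compact absolute retract $A$ of dimension at most $m$. Fix a full sequence $(x_i)$ in $W$, and form $A^+$ by attaching a null sequence of $m$-spheres at the points $x_i$. Then $A^+\in\mcc_m$ by Section \ref{seccells}, and $\wild(A^+)=W$. The group $H^m(A^+)$ is free on the classes dual to the spheres, and such a class vanishes on every closed ball that does not contain its sphere. Hence the spheres form a basis located along $(x_i)$.

Suppose $X\in\mcc_m$ has wild set $W$. By Theorem \ref{basistheorem}, it has a basis $(e_i)$ located along $(x_i)$. Extend the inclusion $W\to X$ over $A$, and map the $i$-th sphere by $e_i$. By Lemma \ref{inverselemma}, the resulting map $A^+\to X$ is a homotopy equivalence. Since $A^+$ was chosen using only $W$, the first statement follows.

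The Menger compactum $\mu^m$ belongs to $\mcc_m$, and each of its non-empty open sets contains an embedded $m$-sphere \cite{Bestvina}. Such a sphere is a retract. Hence $\mu^m$ and $\mu^m\vee S^m$ both have wild set $\mu^m$, and they are weakly homotopy equivalent by Theorem \ref{thm2}. However, a map $\mu^m\to\mu^m\vee S^m$ that is injective on $\pi_m$ sends wild points to wild points. Its image then lies in $\mu^m$, so it is not onto on $\pi_m$.
\end{proof}

\begin{example}
Theorem \ref{thm1} also applies to some very elementary spaces. Attach a null sequence of $3$-spheres along a dense sequence of points of $S^2$, and call the result $X$. Attach the same spheres to the boundary of the ball $D^3$, wedge on a copy of $S^2$, and call the result $Y$. Both spaces are simply connected members of $\mcl_3$ with $2$-type $K(\bbz,2)$ and wild set $S^2$. So they are weakly homotopy equivalent. They are not homotopy equivalent, because the wild set generates $\pi_2(X)$ but is null-homotopic in $Y$. Thus the first statement of Theorem \ref{thm3} does not extend to weakly homotopy equivalent spaces in $\mcl_m$.
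\end{example}

\end{document}
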